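\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\VV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sym}{\operatorname{Sym}}
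\newcommand{\eps}{\varepsilon}

\title{Smooth Surfaces with the Second Largest Number of Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lines on smooth surfaces in $\PP^3$ are studied in arbitrary characteristic. A smooth surface of degree $d$ is known to contain at most $d^2(d^2-3d+3)$ lines, with equality for $d>3$ only for the extremal surfaces, the Fermat surfaces of degree $p^e+1$ in characteristic $p$. We prove that every other smooth surface of degree $d\geq 12$ contains at most $2(d-1)^3+d$ lines. This bound is attained whenever $d-1$ is a power of the characteristic, and we give equations for all the surfaces that attain it. In particular, we answer a question of Page, Ryan and Smith.
\end{abstract}

\maketitle

\section{Introduction}

The problem of counting the lines on a smooth surface of degree $d$ in $\PP^3$ is almost as old as the twenty-seven lines on a cubic. Over the complex numbers, the maximum grows quadratically in $d$. The Fermat surface has $3d^2$ lines, and the classical upper bounds of Clebsch and Segre \cite{Segre} were improved by Bauer and Rams to $11d^2-30d+18$, a bound that also holds in characteristic $p>d$ \cite{BR}.

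Small characteristic is very different. Kadyrsizova, Kenkel, Page, Singh, Smith, Vraciu and Witt showed that the Fermat cubic in characteristic two, the one smooth cubic surface that is not Frobenius split, can be recognized from its lines \cite{Cubic}. It is the first of the \emph{extremal surfaces}
$$x^{q+1}+y^{q+1}+z^{q+1}+w^{q+1}=0,\qquad q=p^e,$$
whose cones have the smallest $F$-pure threshold possible for their degree \cite{Extremal}. Improving on a bound of Koll\'ar \cite{Kollar}, Page, Ryan and Smith proved that a smooth surface of degree $d>3$ has at most $d^2(d^2-3d+3)$ lines, with equality exactly for the extremal surfaces \cite{PRS}.

This leaves the whole range between $d^2$ and $d^4$ unexplained. In every family of non-extremal surfaces known to the authors of \cite{PRS}, the number of lines is at most quadratic in $d$, and they ask whether cubic growth can occur. On the other hand, their upper bound for a non-extremal surface is smaller than the maximum only by one.

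In this paper, we find the sharp bound. We show in Theorem \ref{main} that a smooth surface of degree $d\geq 12$, over an algebraically closed field of any characteristic, is of exactly one of the following three kinds:
\begin{enumerate}
\item It is extremal, and contains $d^2(d^2-3d+3)$ lines.
\item It has degree $q+1$, where $q$ is a power of the characteristic, it is projectively equivalent to
$$X_\lambda:\quad x^qz+xz^q+y^qw+yw^q+\lambda\, x^{q-1}yw=0$$
for some $\lambda\neq0$, and it contains exactly $2(d-1)^3+d$ lines.
\item It contains fewer than $2(d-1)^3+d$ lines.
\end{enumerate}
So cubic growth does occur, and nothing faster occurs except on the extremal surfaces. In particular, having more than $2(d-1)^3+d$ lines already forces the $F$-pure threshold to take its minimal value; see Corollary \ref{fpt}.

The closest precedent is for quartics in characteristic three. There the maximum is $112$ \cite{RS}, and Degtyarev showed that any other smooth quartic has at most $60$ lines, and at most $58$ if it is supersingular \cite{Deg}. Note that $58=2\cdot3^3+4$. Equations for the quartics with $58$ lines were found by Degtyarev and Veniani; see \cite{Deg}. Degtyarev's proof uses the lattice theory of K3 surfaces, which has no counterpart in higher degree. Some restriction on $d$ is needed in our theorem, because cubics have $27$ lines and a complex quartic can have $64$. We do not settle the degrees $5\leq d\leq 11$.

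Our method is intersection theoretic. The lines on a surface lift to disjoint curves on its surface of asymptotic lines. The flecnodal argument of Salmon and Clebsch (see \cite[\S11.2]{EH}, and \cite{Voloch} for prime characteristic) bounds their number in terms of the order of contact of a general asymptotic line. This is enough when that order is at most about $d/2$. When it is larger, we apply the Hodge index theorem to the curves contracted by the map to the Grassmannian. The critical case is that of contact $q$ in degree $q+1$, where a general asymptotic line meets the surface in just one further point. We show that if there are many lines, then this residual point moves only along a line. That determines the shape of the equation, and the remaining count is linear algebra.

Throughout, $k$ is an algebraically closed field of characteristic $p\geq0$. The letter $q$ always denotes a positive power of $p$, and is used only when $p>0$.

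\section{Definitions and Preliminary Material}\label{prelim}

Let $X=\VV(f)\subset\PP^3$ be a smooth surface of degree $d\geq4$, with hyperplane class $H$, and let $N(X)$ be the number of lines on it. We write the coordinates either as $x,y,z,w$ or as $x_1,\dots,x_4$, and the partial derivatives of $f$ as $f_i$ and $f_{ij}$. The \textbf{polar forms} $F_i$ are defined by $f(\bx+s\by)=\sum_i s^iF_i(\bx,\by)$. The surface is \textbf{extremal} if $d=q+1$ and $f\in\langle x_1^q,\dots,x_4^q\rangle$. This condition does not depend on the coordinates, and a smooth extremal surface is projectively equivalent to the Fermat surface \cite{Extremal}.

Let $\GG$ be the Grassmannian of lines in $\PP^3$, with tautological bundle $\cS$ and Pl\"ucker class $\sigma=c_1(\cS^\vee)$.

\subsection{Separable lines}\label{sep}
Suppose $L=\VV(x,y)$ lies on $X$. Then
$$f\equiv x\,a(z,w)+y\,b(z,w)\pmod{\langle x,y\rangle^2},$$
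where $a$ and $b$ are coprime forms of degree $d-1$. A tangent vector to $\GG$ at $[L]$ is a pair $(l_1,l_2)$ of linear forms in $z,w$, and the derivative of $\ell\mapsto f|_\ell$ sends it to $l_1a+l_2b$. This map is injective, so it identifies the tangent space with
$$V_L=\operatorname{span}(za,\,wa,\,zb,\,wb).$$
In particular, the zero scheme of $f$, as a section of $\Sym^d\cS^\vee$, is finite and reduced.

We say that $L$ is \textbf{separable} if the map $\varphi=-a/b\colon L\to\PP^1$ is separable. Since $\varphi$ has degree $d-1$, inseparable lines can exist only if $p$ divides $d-1$.

The \emph{orders} of a finite dimensional $k$-subspace of $k(s)$ are the orders to which its non-zero elements vanish at a general point. We need two facts about them.

\begin{theorem}[{\cite[Cor.~1.9]{SV}, \cite[Thm.~1]{GV}}]\label{orders}
Let $V\subset k(s)$ be a finite dimensional $k$-subspace.
\begin{enumerate}
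\item If $\eps$ is an order of $V$ and $\binom{\eps}{\mu}\neq0$ in $k$, then $\mu$ is an order of $V$.
\item If some order of $V$ is at least $q$, then a $k$-basis of $V$ is linearly dependent over $k(s^q)$.
\end{enumerate}
\end{theorem}

Setting $s=z/w$ and dividing by $b$ turns $V_L$ into $\operatorname{span}(1,s,\varphi,s\varphi)$. If $L$ is separable, its orders are $0,1,2,\eps_L$ for some $3\leq\eps_L\leq d$. For a general point $(s:1)$ of $L$, let $\nu_s\in V_L$ be the form, unique up to a scalar, that vanishes there to order $\eps_L$.

\begin{lemma}\label{linetype}
Let $L$ be a separable line with $\eps_L\neq3$. Then $\eps_L=q$ is a power of $p$, and either $d\geq2q-2$ or $d\in\{q,q+1,q+2\}$. If $d=q+1$, then there is a linear form $u_L$, independent of $s$, such that $\nu_s=(z^q-s^qw^q)\,u_L$.
\end{lemma}

\begin{proof}
If $p=0$, then $\eps_L-1$ is an order, so $\eps_L=3$. Suppose $p>0$ and $\eps_L$ is not a power of $p$, and let $p^i$ be the largest power of $p$ below $\eps_L$. By Lucas's theorem and Theorem \ref{orders}, both $p^i$ and $\eps_L-p^i$ are orders, so both are at most $2$. As $\eps_L\geq4$, this gives $p=2$ and $\eps_L=4$, a contradiction. So $\eps_L=q\geq4$.

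By Theorem \ref{orders}, there are forms $A,B,C,D$ of some degree $n$ in $z^q,w^q$, with no common zero, and a non-zero form $c$, such that
$$Az+Bw=ca,\qquad Cz+Dw=cb.$$
Since $\varphi$ is separable, $AD-BC\neq0$. Every zero of $c$ is one of the at most $2n$ distinct zeros of $AD-BC$. The zeros of $c$ are simple, because $A,B,C,D$ are locally constant to order $q$, and so would all vanish at a double zero of $c$. Thus $0\leq nq+2-d\leq2n$. It follows that $n\geq1$, that $q\leq d\leq q+2$ if $n=1$, and that $d\geq2q-2$ if $n\geq2$.

If $d=q+1$, then $n=1$. Write $ca=z^ql_1+w^ql_2$ and $cb=z^ql_3+w^ql_4$ with the $l_i$ linear. Then
$$c\,\big((s^ql_1+l_2)b-(s^ql_3+l_4)a\big)=(z^q-s^qw^q)(l_2l_3-l_1l_4),$$
so we can take $u_L=(l_2l_3-l_1l_4)/c$.
\end{proof}

\subsection{Tangent lines}\label{tangent}
Let $\cP$ be the threefold of pairs $(\bx,\ell)$, where $\ell$ is a line tangent to $X$ at $\bx$. The projection $\pi\colon\cP\to X$ is the bundle of lines in $T_X$. Let $\xi$ be the class of the dual of its tautological line bundle. Then $\sigma=\xi+2H$ and $K_{\cP}=-2\xi+2(d-4)H$. From $K_X=(d-4)H$ and $c_2(X)=d(d^2-4d+6)$ we get
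$$\sigma H^2=d,\qquad\sigma^2H=d^2,\qquad\sigma^3=2d(d-1).$$
Each line $L\subset X$ lifts to the curve $\{(\bx,L)\}\subset\cP$, which we also call $L$. These curves are pairwise disjoint, and they are the only positive dimensional fibers of $\cP\to\GG$. We have $\sigma L=0$, $HL=1$ and $\xi L=-2$.

Set $m=d^2-2d+2$. To a divisor $Y$ on $\cP$, of class $r\sigma+\pi^*\Theta$, we attach the integers $r$ and $t=2r(d-1)+\Theta H$, and we put $\delta=\xi HY$. Then
\begin{equation}\label{numbers}
H^2Y=rd,\qquad\sigma HY=rm+t,\qquad\sigma^2Y=dt,\qquad\delta=r(m-2d)+t.
\end{equation}
If $Y$ is the preimage of a curve in $X$, then $t=\delta$ is the degree of that curve.

Now let $Y$ be integral with $r\geq1$. Then $Y\to\GG$ is generically finite, so $t\geq1$. Let $N(Y)$ be the number of lines on $Y$. The \textbf{contact order} $\eps=\eps(Y)\leq d$ is the order of vanishing of $f|_\ell$ at $\bx$, for general $(\bx,\ell)\in Y$. The leading coefficient of $f|_\ell$ is a non-zero section $s_\eps$ of $\cO_Y(\eps\xi+dH)$, and it vanishes on every line on $Y$. Intersecting its divisor with $H$ gives
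\begin{equation}\label{bezout}
N(Y)\leq\eps\delta+rd^2.
\end{equation}
This remains true if each line is counted with its multiplicity in the divisor of $s_\eps$.

Let $E\subset\cO_X^4$ be the kernel of $(f_1,\dots,f_4)\colon\cO_X^4\to\cO_X(d-1)$, so that $E/\cO_X(-1)=T_X(-1)$. The polar form $F_2$ induces the second fundamental form, a section $s_2$ of $\cO_{\cP}(2\xi+dH)$. The matrix $(f_{ij})$ induces its polarization, the \textbf{Hessian form} $B\colon T_X\times T_X\to\cO_X(d)$. The determinant of $B$ is a section of $\cO_X(4d-8)$. The class $2\xi+dH$ has
\begin{equation}\label{total}
r=2,\qquad t=d^2-4,\qquad\delta=d(3d-8).
\end{equation}

\subsection{Two facts about surfaces}

\begin{lemma}\label{adjunction}
Let $T$ be an integral projective surface and $C\subset T$ a smooth rational curve. Suppose that $T$ is Gorenstein along $C$ and smooth at a general point of $C$. Then the strict transform $\widetilde C$, on the minimal resolution $\widetilde T$ of the normalization of $T$, satisfies $\widetilde C^2\geq-2-\deg\omega_T|_C$.
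\end{lemma}

\begin{proof}
Near $\widetilde C$, the pull-back of $K_T$ is $K_{\widetilde T}+Z$, where $Z$ is supported over the singular locus of $T$. The divisor $Z$ is effective by the negativity lemma, because the conductor is effective and $K_{\widetilde T}$ is relatively nef. It does not contain $\widetilde C$. So $K_{\widetilde T}\widetilde C\leq\deg\omega_T|_C$, and we conclude by adjunction.
\end{proof}

\begin{lemma}\label{hodge}
On a smooth projective surface, let $\sigma$ and $W$ be divisors with $\sigma^2>0$. Let $C_1,\dots,C_N$ be disjoint integral curves with $\sigma C_i=0$, $WC_i=c$ and $C_i^2\geq-n$. Then
$$\frac{Nc^2}{n}\leq\frac{(\sigma W)^2}{\sigma^2}-W^2.$$
\end{lemma}

\begin{proof}
By the Hodge index theorem, $C_i^2<0$, and the class $W-\frac{\sigma W}{\sigma^2}\sigma-\sum_i\frac{c}{C_i^2}C_i$, which is orthogonal to $\sigma$, has non-positive square.
\end{proof}

\section{A Family of Surfaces and some Linear Algebra}\label{linalg}

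Let $S$ be the space of linear forms in $x,y$. Put $S^{[q]}=\operatorname{span}(x^q,y^q)$ and
$$U=S^{[q]}\cdot S=\operatorname{span}(x^{q+1},\,x^qy,\,xy^q,\,y^{q+1})\cong S^{[q]}\otimes S.$$
For a form $h$ of degree $q\geq3$, we see by inspecting monomials that
\begin{equation}\label{monomial}
xh\in U\iff h\in S^{[q]}+k\,x^{q-1}y,\qquad\qquad Sh\subset U\iff h\in S^{[q]}.
\end{equation}

\begin{proposition}\label{family}
Let $q\geq4$, and let $X$ be a smooth non-extremal surface of degree $q+1$ defined by
\begin{equation}\label{normalform}
f=xz^q+yw^q+g(x,y)\,z+h(x,y)\,w+c(x,y).
\end{equation}
Then $N(X)\leq2q^3+q+1$. If equality holds, then $X$ is projectively equivalent to $X_\lambda$ for some $\lambda\neq0$.
\end{proposition}

\begin{proof}
By Euler's formula, the partial derivatives of $f$ have no common zero. Two of them are $g$ and $h$, so $g$ and $h$ are coprime. Let $L_0=\VV(x,y)$.

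We first count the lines meeting $L_0$. In the plane $(x,y)=(\alpha u,\beta u)$, the curve residual to $L_0$ is
$$Z^q+u^{q-1}W+c(\alpha,\beta)u^q=0,\qquad Z=\alpha^{1/q}z+\beta^{1/q}w,\quad W=g(\alpha,\beta)z+h(\alpha,\beta)w.$$
Neither $Z$ nor $W$ is zero. If they are independent, the curve is irreducible. If they are proportional, it consists of $q$ distinct lines, different from $L_0$. The second case occurs at the zeros of $xh^q-yg^q$. This form has $q^2+1$ distinct zeros, because its partial derivatives are $h^q$ and $-g^q$. So exactly $q^3+q$ other lines meet $L_0$.

A line skew to $L_0$ has equations $z=l_1$, $w=l_2$, with $l=(l_1,l_2)\in S^2$. It lies on $X$ if and only if $\Phi_q(l)+\Phi_1(l)=-c$, where
$$\Phi_q(l)=xl_1^q+yl_2^q,\qquad\Phi_1(l)=gl_1+hl_2.$$
Here $\Phi_q$ is a semilinear bijection onto $U$, and $\Phi_1$ is linear and injective. We may assume that such a line exists, and then translate $z$ and $w$ to make $c=0$. The solutions now form an $\mathbb F_q$-vector space $\Sigma$ inside $\Sigma'=\Phi_1^{-1}(U)$. Since $X$ is not extremal, $\dim_k\Sigma'\leq3$ by \eqref{monomial}.

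An $\mathbb F_q$-basis of $\Sigma$ is independent over $k$. Indeed, applying $\Phi_q$ to a minimal relation $v_0=\sum c_iv_i$ gives $\Phi_1(v_0)=\sum c_i^q\Phi_1(v_i)$, so $c_i^q=c_i$. Thus $|\Sigma|\leq q^3$, and the bound follows.

Suppose equality holds. Then $\Sigma'$ has dimension three and is spanned by $\Sigma$, so
\begin{equation}\label{match}
\Phi_q(\Sigma')=\Phi_1(\Sigma').
\end{equation}
As $\Phi_1$ has rank one modulo $U$, each of $g$ and $h$ is multiplied into $U$ by some non-zero linear form. If $g$ and $h$ were independent modulo $S^{[q]}$, then by \eqref{monomial} we could choose $x,y$ so that they are congruent to non-zero multiples of $xy^{q-1}$ and $x^{q-1}y$. This is impossible, since $x^2y^{q-1}$ and $x^{q-1}y^2$ are independent modulo $U$ for $q\geq4$. So after linear changes of $x,y$ and of $z,w$,
$$f=m_1z^q+m_2w^q+gz+hw,\qquad g\in S^{[q]},\quad h\in x^{q-1}y+S^{[q]},$$
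where $m_1,m_2$ is a basis of $S$. Now $\Sigma'=S\times kx$, and \eqref{match} reads
$$m_1S^{[q]}+x^qS=gS+k\,xh.$$
The left side contains $gS$ only if $g$ is a multiple of $x^q$. Then $y^q$ appears in $h$, by coprimality, so the left side contains $xy^q$. This forces $m_1$ to be a multiple of $x$. After rescaling the variables,
$$f=x^qz+xz^q+y^qw+yw^q+\lambda x^{q-1}yw+\alpha xw^q+\beta x^qw,\qquad\lambda\neq0.$$
The substitution $y\mapsto y+c_1x$, $z\mapsto z+c_2w$ removes the last two terms provided that $\alpha+c_1+c_2^q=0$ and $\beta+c_1^q+\lambda c_1+c_2=0$. Eliminating $c_1$ leaves an equation of degree $q^2$ in $c_2$, so there is a solution.
\end{proof}

\begin{example}\label{example}
Let $q\geq4$ and $\lambda\neq0$. The surface $X_\lambda$ has the form \eqref{normalform}, with $g=x^q$, $h=y^q+\lambda x^{q-1}y$ and $c=0$. It is not extremal. It is smooth, because $g$ and $h$ vanish together only on $L_0$, where the other two partial derivatives are $z^q$ and $w^q$. The line $z=c_1x+c_2y$, $w=c_3x+c_4y$ lies on $X_\lambda$ exactly when
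$$c_4=0,\qquad c_1^q+c_1=0,\qquad c_2^q+c_3=0,\qquad c_3^q+\lambda c_3+c_2=0.$$
These equations have $q^3$ solutions. Together with $L_0$ and the $q^3+q$ lines meeting it, this gives $N(X_\lambda)=2q^3+q+1$.
\end{example}

\section{Surfaces with Vanishing Hessian}\label{degenerate}

We first dispose of the surfaces whose Gauss map is inseparable. The shape of the equation in Step 1 below is familiar from the study of non-reflexive hypersurfaces; compare \cite{Pardini} and \cite{KP}.

\begin{proposition}\label{hessianzero}
If $\det B=0$ and $X$ is not extremal, then $N(X)\leq\frac32d^3-3d^2$.
\end{proposition}

\begin{proof}
Suppose first that $B\neq0$. Then $p\neq2$, because $B$ is alternating in characteristic two. The divisor of $s_2$ is $2Y+\pi^*\Delta$, where $Y$ is integral with $r=1$, and $\Delta$ is effective, of degree $v$ say. Each line lies on $Y$ or in $\Delta$, and $2t+v=d^2-4$. So \eqref{bezout} gives
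$$N(X)\leq v+d(m-2d+t)+d^2\leq\tfrac32d^3-3d^2.$$
From now on, assume that $B=0$.

\smallskip
\emph{Step 1: The equation.} The matrix $(f_{ij})$ maps $E$ into the annihilator of $E$ twisted by $d-2$, which is $\cO_X(-1)$. But $\operatorname{Hom}(E,\cO_X(-1))=0$, by the sequence
$$0\to\cO_X(-d)\to\cO_X(-1)^4\to E^\vee(-1)\to0.$$
So the matrix factors through a map $\cO_X(d-1)\to\cO_X(d-2)^4$, and is zero on $X$. Hence the $f_{ij}$ are zero as polynomials, and $p>0$.

Let $q$ be the largest power of $p$ for which we can write $f_i=G_i(\bx^q)$ for all $i$, where $\bx^q=(x_1^q,\dots,x_4^q)$. The $G_i$ have no common zero. If their degree is $n$, then $d=nq+1$, and Euler's formula gives
$$f=G_{\bx}(\bx^q),\qquad\text{where }G_{\bx}=\textstyle\sum_ix_iG_i.$$
Since $X$ is not extremal, $n\geq2$. In
$$f(\bx+s\by)=G_{\bx}(\bx^q+s^q\by^q)+s\,G_{\by}(\bx^q+s^q\by^q),$$
the two summands involve different powers of $s$. So if $\bx$ lies on a line $L\subset X$, then $G_{\bx}$ vanishes on the line $L^{(q)}=\{\by^q:\by\in L\}$.

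\smallskip
\emph{Step 2: A family of lines.} Let $\Fr^*E\subset\cO_X^4$ be the pull-back of $E$ by the $q$-th power map, and define
$$\tau\colon\Fr^*E\to\cO_X(d-q),\qquad\bz\mapsto(\partial_{\bz}G_{\bx})(\bx^q).$$
We claim that $\tau\neq0$. Otherwise the vector $\big((\partial_jG_{\bx})(\bx^q)\big)_j$ would be the product of $(f_j^q)_j$ and a section of $\cO_X(d-qd)$, and so would vanish on $X$. Its entries have degree less than $d$, so they would be zero as polynomials. Then all $\partial_jG_i$ would be zero, contrary to the maximality of $q$.

In what follows we discard finite subsets of $X$, so that saturated subsheaves are subbundles, and we write $\deg$ for $c_1\cdot H$. Let $v$ be the degree of the divisorial part of the zero scheme of $\tau$. The kernel $\cM$ of $\tau$ has rank two and contains the subbundle $\cO_X(-q)$ spanned by $\bx^q$. Since $\cM\subset\cO_X^4$,
$$\mu:=-\deg\cM=qd(d-2)+d^2-v\geq0.$$
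The fiber $\cM_{\bx}$ defines a line $\ell_{\bx}$ through $\bx^q$. If $\tau$ is not zero along a line $L\subset X$, then $\ell_{\bx}=L^{(q)}$ for general $\bx\in L$.

Suppose that $G_{\bx}$ does not vanish identically on $\ell_{\bx}$ for general $\bx$, and let $j$ be its order at $\bx^q$, so that $1\leq j\leq n$. The leading coefficient is a non-zero section of $(\cM/\cO_X(-q))^{-j}(d-qj)$, and it vanishes on every line along which $\tau$ is not zero. Therefore
$$N(X)\leq v+j\big(qd(d-4)+d^2-v\big)+d^2\leq d(d-1)(d-4)+(n+1)d^2.$$
As $n\leq(d-1)/2$, this is at most $\frac32d^3-3d^2$.

\smallskip
\emph{Step 3: The remaining case does not occur.} Suppose that $G_{\bx}$ vanishes on $\ell_{\bx}$ for general $\bx$. Let $\cR\subset\cO_X^4$ be the saturated subsheaf of vectors $\by$ such that $G_{\by}$ vanishes on $\ell_{\bx}$. It contains $\bx$. Its rank is at most two, because the $G_i$ have no common zero on $\ell_{\bx}$.

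Derivations preserve $\Fr^*E$ and $\cO_X(-q)$, so differentiating sections of $\cM$ gives a linear map
$$\alpha\colon T_X\to\mathcal Hom\big(\cM/\cO_X(-q),\ \Fr^*E/\cM\big).$$
The target has rank one and degree $2\mu-qd^2$. Let $\bx^q,\bz$ be a basis of $\cM$ over $k(X)$. Applying a derivation $\partial$ to the identity $G_{\bx}(\bx^q+s\bz)=0$ gives
$$G_{\partial\bx}(\bx^q+s\bz)+s\,(\partial_{\partial\bz}G_{\bx})(\bx^q+s\bz)=0.$$
If $\alpha(\partial)=0$, then $\partial\bz\in\cM$, so the second term is zero and $\partial\bx\in\cR$. It follows that $\alpha\neq0$, and that $\cR$ is the rank two subsheaf of $E$ corresponding to $\ker\alpha$. So $\alpha$ is a non-zero map on $(E/\cR)(1)$, and
$$-d(d-2)-\deg\cR\leq2\mu-qd^2.$$
Finally, the map $\cO_X^4/\cR\to\Sym^n\cM^\vee$ given by the $G_i$ is a base point free pencil in every fiber. Its resultant is therefore an isomorphism $\det(\cO_X^4/\cR)^{n}\cong(\det\cM^\vee)^{n^2}$, so $-\deg\cR=n\mu$. We obtain $(n-2)\mu\leq d(d-2)-qd^2<0$, a contradiction.
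\end{proof}

\section{Asymptotic Lines}\label{asymptotic}

In this section and the next, assume that $\det B\neq0$. Then $s_2$ has two distinct zeros on a general fiber of $\pi$, so its divisor is
$$Y+\pi^*\Delta\qquad\text{or}\qquad Y_1+Y_2+\pi^*\Delta,$$
where $Y$ is integral with $r=2$, or the $Y_i$ are distinct and integral with $r=1$. Here $\Delta$ is an effective divisor on $X$, whose degree we call $v$. We call $Y$, or $Y_1$ and $Y_2$, the \textbf{asymptotic surfaces} of $X$. Every line lies on one of them or in $\Delta$. Summing over the asymptotic surfaces, \eqref{total} gives
\begin{equation}\label{sums}
\textstyle\sum r=2,\qquad v+\sum t=d^2-4,\qquad v+\sum\delta=d(3d-8).
\end{equation}
Since $t\geq1$, each asymptotic surface satisfies $\delta\geq d^2-4d+3$, and hence
\begin{equation}\label{deltabig}
2d(d-2)\leq\delta+d^2.
\end{equation}

\begin{lemma}\label{local}
With notation as above:
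\begin{enumerate}
\item There are at most $2d(d-2)$ inseparable lines on $X$.
\item A separable line $L$ lies on exactly one component $Y$ of the divisor of $s_2$. This is an asymptotic surface, and it is smooth at a general point of $L$. The tangent cone at $[L]$ of the image of $Y$ in $\GG$ contains the vectors $\nu_s$.
\item In \textup{(2)}, we have $\eps(Y)\leq\eps_L$. If the inequality is strict, then $s_{\eps(Y)}$ vanishes to order at least two along $L$.
\item If $p$ does not divide $d-1$, then $\Delta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the affine coordinates $s=z/w$, $\eta=x/w$, $\zeta=y/w$. Near a general point of the line $L=\VV(x,y)$, the surface is formally a graph
$$\zeta=h(s,\eta)=\eta\,\varphi(s)+O(\eta^2).$$
Up to a unit, $\det B=h_{ss}h_{\eta\eta}-h_{s\eta}^2$. If $\varphi'=0$, this is divisible by $\eta^2$. The divisor of $\det B$ has degree $d(4d-8)$, so (1) follows.

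On $\cP$ use coordinates $(s,\eta,\theta)$, where the tangent line projects to $u\mapsto(s+u,\eta+\theta u)$. Up to a unit, the restriction of $f$ to this line is the part of order at least two in $u$ of
$$h(s+u,\eta+\theta u)\equiv(\eta+\theta u)\,\varphi(s+u)\pmod{\langle\eta,\theta\rangle^2}.$$
If $\varphi'\neq0$, the coefficient of $u^2$ has a non-zero linear term in $\theta$. So the divisor of $s_2$ is smooth at a general point of $L$, where it is given by $\theta=\theta_1(s)\eta+O(\eta^2)$. On $Y$, the coefficient of $\eta$ in $f|_\ell$ is thus a non-zero element of $V_L$ that vanishes to order at least three at $s$. In other words, up to a scalar,
$$f|_\ell=\eta\,\nu_s+O(\eta^2).$$
This proves (2) and (3).

For (4), let $C$ be the normalization of a component of $\Delta$. Along $C$, the quadratic form $F_2(\bx,\cdot)$ vanishes on the kernel $E$ of the nowhere zero linear form $F_1(\bx,\cdot)$. So it is the product of $F_1$ and a linear form whose coefficients are sections of $\cO_C(-1)$, and it must be zero. Then all $f_{ij}$ vanish on $C$. Since $\sum_jx_jf_{ij}=(d-1)f_i$ and $X$ is smooth, $p$ divides $d-1$.
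\end{proof}

Unlike \eqref{bezout}, the next bound does not involve the contact order.

\begin{proposition}\label{crude}
The number of separable lines on an asymptotic surface $Y$ is at most
$$\psi_r(t):=(3d-6)\left(\frac{(rm+t)^2}{dt}-rd\right).$$
\end{proposition}

\begin{proof}
A separable line $L$ on $Y$ lies on no other component of the divisor of $s_2$, so $YL\leq(2\xi+dH)L=d-4$. Hence $\deg\omega_Y|_L=(K_{\cP}+Y)L\leq3d-8$. By Lemma \ref{adjunction}, the separable lines give disjoint curves of self-intersection at least $-(3d-6)$ on a resolution of $Y$. Now apply Lemma \ref{hodge} with $W=H$, using \eqref{numbers}.
\end{proof}

\section{Residual Points in Degree $q+1$}\label{residual}

Now assume that $d=q+1$, with $q\geq4$. Call an asymptotic surface $Y$ \textbf{special} if $\eps(Y)=q$ and $Y$ contains a separable line. Fix a special $Y$ for this section. By Lemmas \ref{linetype} and \ref{local}, every separable line on $Y$ has $\eps_L=q$.

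Let $T\subset\GG$ be the image of $Y$. For general $\ell\in T$ we have $f|_\ell=u^qu'$, where the linear form $u$ vanishes at the point of contact $\bx$, and the linear form $u'$ vanishes at the \textbf{residual point} $\bx'$. So on $T$, the form $f$ is a section of the subbundle
$$\Fr^*\cS^\vee\otimes\cS^\vee\subset\Sym^{q+1}\cS^\vee,$$
and it is everywhere a tensor of rank at most one.

The zero scheme of $f$ on $T$ consists of finitely many reduced points $[L]$. Let $T_1$ be the blow-up of $T$ at these points, and let $\widetilde T$ be the minimal resolution of the normalization of $T_1$. On $\widetilde T$, the zero scheme of $f$ is a divisor $D$, supported on the full preimage of these points. The subbundle $\cO(D)\subset\Fr^*\cS^\vee\otimes\cS^\vee$ is the tensor product of line subbundles of the two factors. Let $A$ and $R$ be the classes of the corresponding quotients of $\Fr^*\cS^\vee$ and $\cS^\vee$. They are the pull-backs of the hyperplane class under two morphisms $\widetilde T\to\PP^3$, which send a general $\ell$ to $\bx^q$ and to $\bx'$ respectively. In particular, they are nef. We have
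\begin{equation}\label{relations}
D=d\sigma-A-R,\qquad\sigma D=0,\qquad A(q\sigma-A)=q^2c_2(\cS),\qquad R(\sigma-R)=c_2(\cS).
\end{equation}

\begin{lemma}\label{curves}
For each separable line $L$ on $Y$, there is a smooth rational curve $C_L\subset\widetilde T$ over $[L]$ with
$$C_L^2\geq-2,\qquad AC_L=1,\qquad RC_L=0.$$
\end{lemma}

\begin{proof}
Use the coordinates of \S\ref{sep} to trivialize $\cS$ near $[L]$, and define $U$ as in Section \ref{linalg}, but in the variables $z,w$. Since $f|_\ell\in U$ for $\ell\in T$, the Zariski tangent space of $T$ at $[L]$ lies in $V_L\cap U$. This has dimension at most three, for otherwise $a$ and $b$ would be $q$-th powers by \eqref{monomial}. By Lemmas \ref{linetype} and \ref{local}, the tangent cone of $T$ contains the plane $\Lambda=\operatorname{span}(z^qu_L,w^qu_L)$.

Suppose that $T$ is singular at $[L]$. Then it is locally a hypersurface in a smooth threefold, whose tangent space is a hyperplane of $U$ containing $\Lambda$. View $U$ as the space of $2\times2$ matrices. On such a hyperplane, the determinant is a product of two independent linear forms. Since $\det(f|_\ell)=0$ on $T$, the point $[L]$ has multiplicity two, and the tangent cone is a union of two distinct planes.

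So whether or not $T$ is singular, the exceptional divisor of $T_1$ over $[L]$ is reduced and contains $C=\PP(\Lambda)$. Thus $T_1$ is smooth at a general point of $C$. Along $C$ it is a hypersurface in the blow-up of a smooth threefold, and $\deg\omega_{T_1}|_C=\operatorname{mult}_{[L]}T-2\leq0$. By Lemma \ref{adjunction}, the strict transform $C_L$ has $C_L^2\geq-2$. Along $C_L$, the fiber of $\cO(D)$ runs through the lines in $\Lambda$. Its first tensor factor moves with degree one, and its second is constant. So $AC_L=1$ and $RC_L=0$.
\end{proof}

\begin{lemma}\label{index}
There is an integer $j$, with $0\leq j\leq q$, such that $t=q(r+j)$ and, on $\widetilde T$,
\begin{align*}
\sigma^2&=d(r+j),&\sigma A&=r(q^2+q+1)+qj,&A^2&=rqd,\\
c_2(\cS)&=rq+j,&\sigma R&=rq+j(q^2+q+1),&R^2&=jqd.
\end{align*}
\end{lemma}

We call $j$ the \textbf{index} of $Y$.

\begin{proof}
Choose a separable line $L$ on $Y$, with coordinates as before, and let $s=z/w$ be the coordinate of the point of contact. Then $k(Y)=k(T)(s)$. The function $s^q$ belongs to $k(T)$, because it can be read from $f|_\ell=(z^q-s^qw^q)u'$. It restricts to a function of degree one on $C_L$, so it is not a $p$-th power in $k(T)$. Hence $Y\to T$ has degree $q$.

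On $Y$ we have $c_2(\cS)=H(\sigma-H)$. So by \eqref{numbers}, on $\widetilde T$ we have $\sigma^2=dt/q$ and
$$c_2(\cS)=\frac{rm+t-rd}{q}=r(q-1)+\frac tq.$$
Thus $t=q(r+j)$ for an integer $j$. The map $(\bx,\ell)\mapsto\bx^q$ sends $Y$ onto a surface of degree $d$ with degree $rq^2$, so $A^2=rqd$. The other numbers now follow from \eqref{relations}. Finally, $j\geq0$ because $R$ is nef, and $j\leq q$ because $t\leq d^2-4$.
\end{proof}

We first show that a positive index limits the number of lines.

\begin{proposition}\label{positive}
Suppose that $j\geq1$ and $q\geq11$.
\begin{enumerate}
\item If $r=1$, then $N(Y)\leq\frac15(4q^3+6q^2+4q+2)$.
\item If $r=2$, then $N(X)<2q^3+q+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be any line on $Y$, and take a resolution of $Y$ that maps to $\widetilde T$. On it there is a curve dominating $L$, and $\bx^q$ is not constant on that curve. So some component of $D$ over $[L]$ has positive intersection with $A$. Therefore
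\begin{equation}\label{AD}
N(Y)\leq AD=rd(q^2+1)+jqd-AR.
\end{equation}

Let $\iota$ be the number of inseparable lines on $Y$. We apply Lemma \ref{hodge} to the curves $C_L$ and the divisor $W=rR-jA$. By Lemmas \ref{curves} and \ref{index},
$$WC_L=-j,\qquad\sigma W=q(r^2-j^2),\qquad W^2=rj(r+j)qd-2rj\,AR.$$
Using $q^2/d\leq q$, we get
$$\tfrac12j^2\big(N(Y)-\iota\big)\leq q(j-r)^2(j+r)-rj(r+j)qd+2rj\,AR.$$
Eliminating $AR$ by means of \eqref{AD} gives
\begin{equation}\label{key}
(j+4r)N(Y)\leq4r^2d(q^2+1)+2r(j-r)qd+\frac{2q(j-r)^2(j+r)}{j}+j\iota.
\end{equation}

Let $r=1$. We have $\iota\leq2d(d-2)=2(q^2-1)$ and $(j-1)^2(j+1)/j\leq(j-1)q$. So
$$(j+4)N(Y)\leq(4q^3+6q^2+4q+2)+(j-1)(6q^2+2q).$$
Since $6q^2+2q\leq\frac45q^3$, this proves (1).

Let $r=2$, and put $\iota'=N(X)-N(Y)$. The lines not on $Y$ are inseparable and lie in $\Delta$. So $\iota+\iota'\leq2(q^2-1)$ and, since $t\geq3q$, also $\iota'\leq v\leq q^2-q-3$. Moreover $(j-2)^2(j+2)/j\leq3+(j-1)q$. Adding $(j+8)\iota'$ to both sides of \eqref{key}, we find
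$$(j+8)N(X)\leq(16q^3+22q^2+10q-10)+(j-1)(8q^2+4q).$$
For $q\geq11$ we have $16q^3+22q^2+10q-10<9(2q^3+q+1)$ and $8q^2+4q<2q^3$. This proves (2).
\end{proof}

When the index is zero, we can recover the equation of $X$.

\begin{proposition}\label{zero}
If $j=0$, then in suitable coordinates $f$ has the form \eqref{normalform}.
\end{proposition}

\begin{proof}
Since $R^2=0$ and $\sigma R=rq>0$, the residual points sweep out an irreducible curve $\Gamma\subset X$, of degree $e$ say. Let $\gamma\colon\widetilde\Gamma\to\Gamma$ be its normalization. Map the universal line over $\widetilde T$ to $\widetilde\Gamma\times\PP^3$, by sending a point $\by\in\ell$ to the pair consisting of the residual point of $\ell$ and $\by$. This map is birational onto its image $\cK$, since two points determine a line. The integral divisor $\cK$ has an equation
$$K(\beta,\by)=\sum_{i=1}^\rho\lambda_i(\beta)K_i(\by),$$
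where the $\lambda_i$ are independent sections of a line bundle $\mathcal N$ on $\widetilde\Gamma$, and the $K_i$ are independent forms of some degree $\kappa$. Intersecting with hyperplanes gives
$$\deg\mathcal N=\sigma^2-c_2(\cS)=r,\qquad e\kappa=\sigma R=rq.$$
In particular $\rho\leq3$, and $\rho=3$ only if $r=2$ and $\widetilde\Gamma=\PP^1$.

For $(\beta,\by)\in\cK$, the polynomial $f(\gamma(\beta)+s\by)$ is $s$ times the $q$-th power of a polynomial of degree at most one. So
\begin{equation}\label{divides}
K(\beta,\by)\ \text{ divides }\ F_i(\gamma(\beta),\by)\qquad\text{for }2\leq i\leq q.
\end{equation}
Note that $F_q(\bx,\by)=\sum_ix_if_i(\by)$. Thus the forms $\sum_ix_if_i$, for $\bx$ in the linear span of $\Gamma$, all vanish on $Z=\VV(K_1,\dots,K_\rho)$, and $\dim Z\geq3-\rho$. By Euler's formula the $f_i$ have no common zero, so they form a regular sequence. Hence $\Gamma$ spans a linear space of dimension at most $\rho-1$.

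\smallskip
\emph{We claim that $\Gamma$ is a line.} If not, then $\Gamma$ spans a plane, say $\VV(x_4)$. Moreover $\rho=3$, $r=2$, the set $Z$ is finite, and we can write $K=K_1+\beta K_2+\beta^2K_3$. Regard $\gamma$ as a triple of polynomials of degree $e$. The vector
$$\frac{\gamma(\beta_1)\times\gamma(\beta_2)}{\beta_1-\beta_2}$$
is symmetric in $\beta_1,\beta_2$. So it is given by a triple $\Psi$ of forms of degree $e-1$ in the coefficients of a quadratic with roots $\beta_1,\beta_2$. These forms have only finitely many common zeros in $\PP^2$, because $\gamma$ is birational onto its image.

For general $\by$, let $\beta_1,\beta_2$ be the two roots of $K(\cdot,\by)$. By \eqref{divides}, the vector $(f_1,f_2,f_3)(\by)$ is orthogonal to both $\gamma(\beta_1)$ and $\gamma(\beta_2)$. So the triples $(f_1,f_2,f_3)$ and $\Psi(K_1,K_2,K_3)$ are proportional. Neither has a common factor, since both $f_1,f_2,f_3$ and $K_1,K_2,K_3$ are regular sequences. Comparing degrees gives $q=(e-1)\kappa$. As $e\kappa=2q$, we get $\kappa=q$.

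Now $K(\beta,\cdot)$ defines a cone of degree $q$ with vertex $\gamma(\beta)$. So $K(\beta,\gamma(\alpha))$ is divisible by $(\alpha-\beta)^q$. Having degree at most two in $\beta$, it is zero. Each cone therefore contains $\Gamma$, and hence the whole plane $\VV(x_4)$. This contradicts the finiteness of $Z$, and proves the claim.

\smallskip
Choose coordinates with $\Gamma=\VV(x,y)$. Since $e=1$, we have $\kappa\geq q$. So by \eqref{divides}, $F_i(\bx,\cdot)=0$ for all $\bx\in\Gamma$ and $2\leq i\leq q-1$. Write $f=\sum_{i\geq1}f^{(i)}$, where $f^{(i)}$ has degree $i$ in $x,y$. We have shown that
$$\sum_is^if^{(i)}(x,\,y,\,z_0+sz,\,w_0+sw)$$
has no terms in $s^2,\dots,s^{q-1}$. The same holds for each summand, as the summands have different degrees in $x,y$. So $f^{(i)}=0$ for $2\leq i\leq q-1$.

Write $f^{(1)}=xa+yb$. Then $a(z_0+sz,w_0+sw)$ has no terms in $s,\dots,s^{q-2}$. The absence of a linear term makes $a$ a $p$-th power, so there is no term in $s^{q-1}$ either. Thus $a$ is additive, that is, $a\in\operatorname{span}(z^q,w^q)$. The same holds for $b$. Since $a$ and $b$ are coprime, a linear change of $z,w$ makes $a=z^q$ and $b=w^q$. Then $f=f^{(1)}+f^{(q)}+f^{(q+1)}$ has the form \eqref{normalform}.
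\end{proof}

\section{Classification of Surfaces with Many Lines}\label{classification}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $X\subset\PP^3$ be a smooth surface of degree $d\geq12$ over an algebraically closed field of any characteristic $p\geq 0$. If $X$ is not extremal, then
$$N(X)\leq2(d-1)^3+d.$$
Equality holds if and only if $q=d-1$ is a power of $p$ and $X$ is projectively equivalent to
$$\VV(x^qz+xz^q+y^qw+yw^q+\lambda\,x^{q-1}yw)$$
for some $\lambda\neq0$. If $d-1$ is not a power of $p$, then $N(X)\leq\frac32d^3+d^2-8d$.
\end{theorem}

\begin{proof}
The surfaces $X_\lambda$ attain the bound by Example \ref{example}. Put
$$M=2(d-1)^3+d,\qquad M_0=\left(\tfrac d2+1\right)d(3d-8)+2d^2=\tfrac32d^3+d^2-8d.$$
For $d\geq12$ we have $M-M_0=\frac12d^3-7d^2+15d-2>0$. If $\det B=0$, then $N(X)\leq M_0$ by Proposition \ref{hessianzero}. So we assume that $\det B\neq0$, and use the notation of Section \ref{asymptotic}.

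\smallskip
\emph{Case 1: $p$ does not divide $d-1$.} This includes characteristic zero. All lines are separable, and $v=0$ by Lemma \ref{local}. If there is only one asymptotic surface, then Proposition \ref{crude} gives
\begin{equation}\label{quadratic}
N(X)\leq\psi_2(d^2-4)=\frac{3d(7d^2-24d+24)}{d+2}\leq21d^2-90d\leq M_0.
\end{equation}
Suppose there are two, with $t_1\leq t_2$ and $t_1+t_2=d^2-4$. The function
$$\psi_1(t)=\frac{3d-6}{d}\left(\frac{(t-m)^2}{t}+3d^2-8d+8\right)$$
is convex for $t>0$. For $d^2-3d-4\leq t\leq d^2-5$ we have $(t-m)^2/t\leq4$, as one checks at the two endpoints. So $\psi_1(t)\leq(3d-6)(3d-7)$ in this range. Also,
$$\psi_1(3d)=(d-2)\left(d^2-d+5+\tfrac4d+\tfrac4{d^2}\right)\leq d^3+2d.$$
If $t_1\leq3d$, then $t_2$ is in the range above, and \eqref{bezout} gives $N(Y_1)\leq d(m+d)+d^2=d^3+2d$. If $t_1\geq3d$, then $\psi_1(t_1)+\psi_1(t_2)\leq\psi_1(3d)+\psi_1(d^2-3d-4)$ by convexity. Either way,
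$$N(X)\leq d^3+2d+(3d-6)(3d-7)=d^3+9d^2-37d+42,$$
which is at most $M_0$ for $d\geq12$.

\smallskip
\emph{Case 2: $p$ divides $d-1$, but $d-1$ is not a power of $p$.} Here $d$ is not of the form $q$, $q+1$ or $q+2$. So every separable line has $\eps_L\leq\frac d2+1$, by Lemma \ref{linetype}. It follows that each asymptotic surface satisfies
$$N(Y)\leq\left(\tfrac d2+1\right)\delta+rd^2.$$
Indeed, if $Y$ contains a separable line, this follows from Lemma \ref{local}(3) and \eqref{bezout}. If not, it follows from Lemma \ref{local}(1) and \eqref{deltabig}. At most $v$ further lines lie in $\Delta$, so \eqref{sums} gives $N(X)\leq M_0$.

\smallskip
\emph{Case 3: $d=q+1$.} Here $q\geq11$ and $M=2q^3+q+1$. We first show that an asymptotic surface $Y$ that is not special satisfies
\begin{equation}\label{nonspecial}
N(Y)\leq\tfrac q2\,\delta+rd^2.
\end{equation}
If $\eps(Y)\leq q/2$, or if $Y$ contains no separable line, this follows as in Case 2. Otherwise, every separable line on $Y$ has $\eps_L>q/2$, and hence $\eps_L=q$ by Lemma \ref{linetype}. As $Y$ is not special, $\eps(Y)\leq q-1$. So the separable lines count at least twice in \eqref{bezout}, by Lemma \ref{local}(3). Therefore
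$$2N(Y)\leq(q-1)\delta+rd^2+2d(d-2),$$
and \eqref{nonspecial} follows from \eqref{deltabig}.

If no asymptotic surface is special, then \eqref{nonspecial} and \eqref{sums} give $N(X)\leq M_0$. If some asymptotic surface is special of index zero, then Propositions \ref{zero} and \ref{family} give $N(X)\leq M$, with equality only for the surfaces $X_\lambda$.

It remains to show that $N(X)<M$ when there is a special asymptotic surface and all the special ones have positive index. If $r=2$, this is Proposition \ref{positive}(2). So suppose that there are two asymptotic surfaces and that $Y_1$ is special. Then $t_1\geq2q$ and
$$N(Y_1)\leq n_1:=\tfrac15(4q^3+6q^2+4q+2).$$
If $Y_2$ is special too, then $v\leq d^2-4-4q$, and
$$N(X)\leq2n_1+v\leq\tfrac15(8q^3+17q^2-2q-11)<2q^3.$$
If $Y_2$ is not special, then $\delta_2+v=m-2d+d^2-4-t_1\leq2q^2-2q-4$. By \eqref{nonspecial},
$$N(X)\leq n_1+\tfrac q2(2q^2-2q-4)+d^2=n_1+q^3+1<2q^3.$$
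This completes the proof.
\end{proof}

Recall from \cite{Extremal} that a reduced form of degree $d$ in prime characteristic has $F$-pure threshold at least $1/(d-1)$, with equality if and only if $d=q+1$ and the form lies in the ideal generated by the $q$-th powers of the variables. Since a smooth extremal surface has $d^2(d^2-3d+3)$ lines \cite{PRS}, we deduce:

\begin{corollary}\label{fpt}
For a smooth surface $X=\VV(f)\subset\PP^3$ of degree $d\geq12$ in prime characteristic, the following are equivalent:
\begin{enumerate}
\item $X$ contains more than $2(d-1)^3+d$ lines.
\item $X$ contains exactly $d^2(d^2-3d+3)$ lines.
\item The $F$-pure threshold of $f$ is $1/(d-1)$.
\end{enumerate}
\end{corollary}

\begin{remark}
The estimate \eqref{quadratic} shows that a quadratic bound persists in small characteristic whenever $p$ does not divide $d-1$ and $X$ has a single asymptotic surface, with $r=2$. We do not know the true order of growth of the maximal number of lines among the degrees $d$ for which $d-1$ is not a power of $p$.
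\end{remark}

\end{document}
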